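\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The dispersive Hunter-Saxton equation via finite differences]
{Well-posedness for the dispersive Hunter-Saxton equation via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ai and Avadanei proved that the dispersive Hunter-Saxton equation is globally
well-posed in $L^\infty\cap\dot H^1\cap\dot H^{1+s}$ for $\frac12<s\le1$, with
polynomial bounds on the growth of solutions.

We give a short proof of this result, including the bounds. It rests on an exact
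identity for a finite difference version of the second energy, which controls both
the size of solutions and their high frequency tails. Paraproducts, multilinear
multiplier estimates and frequency envelopes are not needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the dispersive Hunter-Saxton equation
\begin{equation}\label{HS}
\left\{\begin{aligned}
&u_t+uu_x+u_{xxx}=\frac12\D_x^{-1}(u_x^2)\\
&u(0)=u_0,
\end{aligned}\right.
\qquad\qquad \D_x^{-1}p(x)=\int_{-\infty}^xp(y)\,dy,
\end{equation}
for an unknown $u:[0,\infty)\times\R\to\R$. Without the term $u_{xxx}$, this is the
model of Hunter-Saxton \cite{HS} for orientation waves in nematic liquid crystals.
Its smooth solutions can break down in finite time; see \cite{YY,GH} for the Cauchy
problem on the line. The dispersive regularization goes back to Hunter-Zheng
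\cite{HZ}.

The right hand side of \eqref{HS} does not decay as $x\to+\infty$, so one works with
solutions that are bounded rather than square integrable. For $r>-\frac12$ we set
\[
X^r=\{u\in L^\infty: u_x\in H^r\},\qquad \|u\|_{X^r}=\|u\|_{L^\infty}+\|u_x\|_{H^r}.
\]
When $r\geq0$, this is the space $L^\infty\cap\dot H^1\cap\dot H^{1+r}$. The two
energies associated with \eqref{HS} are
\[
E_1=\int u_x^2\,dx,\qquad E_2=\int u_{xx}^2-uu_x^2\,dx.
\]

Our purpose is to give a simpler proof of the following two theorems of Ai-Avadanei.
Together they contain all four main results, Theorems 1.1--1.4, of \cite{AA}.
Solutions are understood in the sense of distributions.

\begin{theorem}\label{t:wp}
Let $s\in(\frac12,1]$ and $T>0$. For every $u_0\in X^s$, there is exactly one solution
of \eqref{HS} in $C([0,T],X^s)$. It depends continuously, in this space, on
$u_0\in X^s$.
\end{theorem}

\begin{theorem}\label{t:bounds}
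These solutions conserve $E_1$, and for all $t\geq0$ they satisfy
\begin{align}
\|u(t)\|_{L^\infty}&\lesssim\|u_0\|_{X^0}+t(E_1+E_1^{1/2}),\label{b:infty}\\
\|u(t)\|_{\dot H^2}^2&\lesssim\|u_0\|_{\dot H^2}^2+\|u_0\|_{X^0}E_1
 +t(E_1+E_1^{1/2})E_1&&\text{if }s=1,\label{b:one}\\
\|u(t)\|_{\dot H^{1+s}}^2&\lesssim\|u_0\|_{\dot H^{1+s}}^2
 +\langle t\rangle^4E_1^2\langle\|u_0\|_{X^0}+E_1\rangle^2&&\text{if }s<1.\label{b:s}
\end{align}
The implicit constants depend only on $s$.
\end{theorem}

The proof in \cite{AA} first builds the $X^1$ theory, by iterating linear problems
with rough coefficients. It then reaches $X^s$ through a normal form correction of
the $\dot H^{1+s}$ energy, whose time derivative is estimated with paraproducts and
a double commutator. At both levels, continuous dependence is proved with frequency
envelopes, as in \cite{IT}. That type of argument has since been made into an
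abstract theorem \cite{ABITZ}, which takes a weak Lipschitz bound and a tame estimate
as hypotheses, and does not supply the global bounds.

Here we correct the $L^2$ norm of a single finite difference instead of a fractional
norm. Write $\delta_hp=p(\cdot+h)-p$. Since $\delta_h$ obeys an exact product rule,
a few integrations by parts give
\begin{equation}\label{key}
\frac{d}{dt}\Big(h^{-2}\|\delta_hu_x\|_{L^2}^2-K_h(u)\Big)=-Q_h(u),\qquad h>0,
\end{equation}
where $K_h$ is cubic and $Q_h$ is quartic. Both are explicit, neither involves more
than one derivative of $u$, and H\"older's inequality bounds them uniformly in $h$.
We use \eqref{key} in three ways. Letting $h\to0$ gives the $\dot H^2$ bound.
Integrating in $h$ gives the $\dot H^{1+s}$ bounds. Restricting to small $h$ shows
that the flow preserves equicontinuity, and this yields the existence of rough
solutions, their continuity in time, and continuous dependence in one step. As a
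result, solutions have to be constructed only for smooth data.

Several ideas are taken from earlier work. The use of a cubic correction for
\eqref{HS} is due to \cite{AA}, following the modified energy method of
Hunter-Ifrim-Tataru-Wong \cite{HITW}; see also \cite{CKSTT} for KdV. From \cite{AA}
we also keep the plan of estimating differences one derivative below $X^s$, and of
bounding the low frequencies along characteristics, which is used in \cite{YY} as
well. Integrating a one-parameter family of energies to obtain Sobolev bounds and
equicontinuity, and using the latter to upgrade convergence, is the strategy of
Killip-Vi\c{s}an-Zhang \cite{KVZ} and Killip-Vi\c{s}an \cite{KV} for KdV, where the
family comes from complete integrability. The contribution of this article is the
elementary family \eqref{key}. No result of these papers is used in the proofs.

The paper is arranged as follows. Section~\ref{s:prelim} fixes notation and proves a
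transport estimate. Section~\ref{s:lin} bounds differences of solutions, and
Section~\ref{s:smooth} constructs smooth local solutions. We prove \eqref{key} in
Section~\ref{s:nf}, deduce the global bounds in Section~\ref{s:global}, and pass to
data in $X^s$ in Section~\ref{s:low}.

\section{Preliminaries}\label{s:prelim}

Unless stated otherwise, $s\in(\frac12,1)$ is fixed. We abbreviate
$\|\cdot\|_p=\|\cdot\|_{L^p(\R)}$ and $C_TX=C([0,T],X)$. Besides Sobolev embedding
and interpolation, we use three textbook product estimates:
\begin{align}
\|pq\|_{H^r}&\lesssim\|p\|_{H^s}\|q\|_{H^r},&&|r|\le s,\label{prod1}\\
\|pq\|_{H^r}&\lesssim\|p\|_{W^{1,\infty}}\|q\|_{H^r},&&0\le r\le1,\label{prod2}\\
\|\D_x^ip\,\D_x^{j-i}q\|_2&\lesssim_j\|p\|_\infty\|q\|_{H^j}+\|q\|_\infty\|p\|_{H^j},
 &&0\le i\le j.\label{prod3}
\end{align}
The first follows from the algebra property of $H^s$ by duality and interpolation,
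and the second from the cases $r=0,1$. The third is Moser's inequality
\cite[Chapter 13, \S3]{Taylor}.

Fix an even function $0\le\phi\in C_c^\infty(-1,1)$ with integral one. Let $J_\eps$
be convolution with $\eps^{-1}\phi(\cdot/\eps)$, and let $J=J_1$. Mollification shows
that $X^\infty=\bigcap_kX^k$ is dense in $X^r$ for $r\geq0$, since the elements of
$X^0$ are uniformly continuous. We call a solution \emph{smooth} if it is continuous
in time with values in every $X^k$. By the equation, it is then $C^1$ with values in
every $X^k$.

We measure fractional regularity by finite differences. For $j=0,1$, set
\[
[p,q]_j=\int_0^\infty\!\!\int_\R\delta_hp\,\delta_hq\,dx\,\kappa_j(h)\,dh,\qquad
\kappa_j(h)=\frac{h^{-1-2s}}{(1+h^2)^j},\qquad [p]_j^2=[p,p]_j.
\]
By Plancherel's theorem, $[p]_0=c_s\|p\|_{\dot H^s}$ and
\begin{equation}\label{plancherel}
[p]_1^2=\int m(\xi)|\widehat{p_x}(\xi)|^2\,d\xi,\qquad
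m(\xi)=\int_0^\infty\frac{4\sin^2(h\xi/2)}{\xi^2}\,\kappa_1(h)\,dh
\approx\langle\xi\rangle^{2s-2}.
\end{equation}
Thus $[p]_1\approx\|p_x\|_{H^{s-1}}$. Directly from the definition,
\begin{equation}\label{algebra}
[pq]_j\le\|p\|_\infty[q]_j+\|q\|_\infty[p]_j.
\end{equation}
In these seminorms, the classical transport estimate is an integration by parts.

\begin{lemma}\label{l:transport}
Let $j\in\{0,1\}$, $a\in W^{1,\infty}$, and $w\in X^s$ with $[w]_j<\infty$. Then
\[
|[w,aw_x]_j|\lesssim\|a_x\|_\infty[w]_j^2.
\]
\end{lemma}

\begin{proof}
The integral converges absolutely, as $aw_x\in H^s$. With $D(x,h)=(\delta_hw(x))^2$,
\[
2\,\delta_hw\,\delta_h(aw_x)=a\,\D_xD+\delta_ha\,\D_hD.
\]
Integrating by parts in $x$ and in $h$, we obtain
\[
2[w,aw_x]_j=-\int_0^\infty\!\!\int_\R
D\,\Big(\big(a_x(x)+a_x(x+h)\big)\kappa_j(h)+\delta_ha\,\kappa_j'(h)\Big)\,dx\,dh.
\]
Indeed, the boundary terms in $h$ are at most
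$\|a_x\|_\infty h\kappa_j(h)\|\delta_hw\|_2^2$. This is integrable with respect to
$dh/h$, so it tends to zero along suitable sequences $h\to0$ and $h\to\infty$. The
lemma follows from $|\delta_ha|\le h\|a_x\|_\infty$ and $h|\kappa_j'|\lesssim\kappa_j$.
\end{proof}

\section{The linearized equation}\label{s:lin}

If $u$ and $\tilde u$ solve \eqref{HS}, then $w=\tilde u-u$ solves the equation
linearized at their mean $a=\frac12(u+\tilde u)$,
\begin{equation}\label{lin}
w_t+(aw)_x+w_{xxx}=\D_x^{-1}(a_xw_x)+g,
\end{equation}
with $g=0$. If they solve \eqref{HS} only up to errors, then $g$ is the difference of
the errors.

\begin{lemma}\label{l:lin}
Suppose that $a,w,g\in C_TX^s$ satisfy \eqref{lin}, and that $\|a\|_{C_TX^s}\le R$.
Then
\[
\|w\|_{C_TX^{s-1}}\lesssim_{R,T}\|w(0)\|_{X^{s-1}}+\|g\|_{C_TX^{s-1}}.
\]
In particular, solutions of \eqref{HS} are unique in $C_TX^s$, and hence in $C_TX^1$.
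\end{lemma}

\begin{proof}
Write $Y=X^{s-1}$, and allow constants to depend on $R$ and $T$. Since
$\|p-Jp\|_\infty\lesssim\|p-Jp\|_{H^s}\lesssim\|p_x\|_{H^{s-1}}$, we have
\begin{equation}\label{Y}
\|p\|_Y\approx\|Jp\|_\infty+[p]_1.
\end{equation}

We begin with the nonlocal term $G=\D_x^{-1}(a_xw_x)$. As $1-s<s$, the estimate
\eqref{prod1} with $r=s-1$ gives $[G]_1\lesssim\|w\|_Y$. With
$\Phi=\D_x^{-1}\phi\in W^{1,\infty}$, the estimate \eqref{prod2} gives
\[
|JG(x)|=\Big|\int\Phi(x-y)a_x(y)w_x(y)\,dy\Big|
\le\|\Phi(x-\cdot)a_x\|_{H^{1-s}}\|w_x\|_{H^{s-1}}\lesssim\|w\|_Y.
\]
Convolving \eqref{lin} with $\phi$, we find
$\D_tJw=-\phi'*(aw)-\phi'''*w+JG+Jg$, so that
\begin{equation}\label{lin-low}
\|Jw(t)\|_\infty^2\lesssim\|Jw(0)\|_\infty^2+\int_0^t\|w\|_Y^2+\|g\|_Y^2\,d\tau.
\end{equation}

Next, both $w_x$ and $(\D_t+\D_x^3)w_x$ belong to $C_TH^{s-1}$. Hence
$e^{t\D_x^3}w_x$ is $C^1$ in time with values in $H^{s-1}$. The group $e^{t\D_x^3}$
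preserves the weighted $L^2$ inner product in \eqref{plancherel}, and therefore
\begin{equation}\label{lin-high}
\frac12\frac{d}{dt}[w]_1^2=-[w,aw_x]_1+[w,G+g-a_xw]_1\lesssim\|w\|_Y^2+\|g\|_Y^2.
\end{equation}
Here we used Lemma~\ref{l:transport} for the first term and \eqref{algebra} for
$a_xw$. We conclude by combining \eqref{Y}, \eqref{lin-low} and \eqref{lin-high} with
Gr\"onwall's inequality.
\end{proof}

\section{Local existence for smooth data}\label{s:smooth}

For smooth data we can use the usual mollified equation, as in \cite[Chapter 3]{MB}.
From now on we write $v=u_x$ and $v_0=\D_xu_0$.

\begin{lemma}\label{l:smooth}
For $u_0\in X^\infty$, the problem \eqref{HS} has a smooth solution on $[0,T]$, where
$T=c/(1+\|v_0\|_{H^1})$ and $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
For $0<\eps\le1$, consider
\[
u_t=-J_\eps(uJ_\eps u_x)-J_\eps u_{xxx}+\frac12\D_x^{-1}(u_x^2),\qquad u(0)=u_0.
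\]
For each $k\geq3$, the right hand side is a continuous quadratic polynomial on the
Banach space $X^k$. So there is a unique solution in $X^k$, which persists as long as
its norm stays bounded. Put $V=J_\eps v$. Since $J_\eps\D_x^3$ is skew-adjoint, for
$j\le k$ we have
\[
\frac{d}{dt}\|\D_x^jv\|_2^2
=-2\int\D_x^jV\,\D_x^{j+1}(uV)\,dx+\int\D_x^jv\,\D_x^j(v^2)\,dx.
\]
Expand by the Leibniz rule. The term in which $u$ is not differentiated equals
$\int v(\D_x^jV)^2\,dx$, and \eqref{prod3} applies to all the others. Thus
\[
\frac{d}{dt}\|v\|_{H^j}^2\lesssim_j\|v\|_\infty\|v\|_{H^j}^2,\qquad
\|u_t\|_\infty\lesssim\|v\|_\infty\|u\|_\infty+\|v\|_{H^3}+\|v\|_2^2,
\]
where the second bound is read off from the equation. The case $j=1$ bounds
$\|v\|_{H^1}$, and so $\|v\|_\infty$, up to the stated time $T$. Gr\"onwall's
inequality then bounds $\|v\|_{H^k}$ and $\|u\|_\infty$. Hence the solution
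$u=u^\eps$ exists on $[0,T]$, and is bounded in each $C_TX^k$ uniformly in $\eps$.

The function $u^\eps$ solves \eqref{HS} up to the error
\[
(1-J_\eps)(uv+v_{xx})+J_\eps\big(u(1-J_\eps)v\big),
\]
which is $O(\eps)$ in $C_TH^2$. By Lemma~\ref{l:lin}, $u^\eps$ converges in
$C_TX^{s-1}$ as $\eps\to0$. By interpolation it converges in every $C_TX^k$, and the
limit solves \eqref{HS}.
\end{proof}

\section{A normal form analysis for finite differences}\label{s:nf}

We now prove \eqref{key}. Fix $h>0$, and introduce the averages
\[
Ap(x)=\frac1h\int_x^{x+h}p(y)\,dy,\qquad \mu p(x)=\frac{p(x)+p(x+h)}2.
\]
Given $u\in X^s$, let
\[
f=\frac12\D_x^{-1}(v^2),\qquad a=\mu u,\qquad W=Au,\qquad w=W_x=Av=h^{-1}\delta_hu.
\]
Thus $a$ and $W$ approximate $u$, while $a_x=\mu v$ and $w$ approximate $v$. We define
\begin{align*}
K_h(u)&=\frac13\int aw^2+2a_xWw\,dx,\\
Q_h(u)&=\frac13\int w^2\mu f+2a_xw\,Af+(aw+a_xW)\big(A(v^2)-a_xw\big)
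 +\frac34Ww(\delta_hv)^2\,dx.
\end{align*}
The operators $A$, $\mu$ and $\frac12\delta_h$ are contractions on every $L^p$, and
$\|f\|_\infty=\frac12\|v\|_2^2$. By H\"older's inequality, uniformly in $h$,
\begin{equation}\label{holder}
|K_h(u)|\le\|u\|_\infty\|v\|_2^2,\qquad
|Q_h(u)|\lesssim\|v\|_2^4+\|u\|_\infty\|v\|_\infty\|v\|_2^2.
\end{equation}
In the same way, the trilinear and quadrilinear forms that define $K_h$ and $Q_h$ are
bounded on $X^s$. Therefore
\begin{equation}\label{lip}
K_h\text{ and }Q_h\text{ are Lipschitz on bounded subsets of }X^s,
\text{ uniformly in }h.
\end{equation}

\begin{proposition}\label{p:key}
Every smooth solution of \eqref{HS} satisfies
\begin{equation}\label{identity}
h^{-2}\|\delta_hv(t)\|_2^2=h^{-2}\|\delta_hv_0\|_2^2+K_h(u(t))-K_h(u_0)
-\int_0^tQ_h(u(\tau))\,d\tau.
\end{equation}
\end{proposition}

\begin{proof}
With $L=\D_t+\D_x^3$, the equation reads $Lu=-\frac12(u^2)_x+f$. The product rules
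\[
\delta_h(p^2)=2\,\mu p\,\delta_hp,\qquad \mu(p^2)=(\mu p)^2+\tfrac14(\delta_hp)^2,
\]
applied with $p=u$, give
\[
LW=-aw+Af,\qquad Lw=-(aw)_x+\tfrac12A(v^2),\qquad
La=-aa_x-\tfrac{h^2}4ww_x+\mu f.
\]
Applied with $p=v$, for which $\delta_hv=hw_x$, they give
\[
\big(A(v^2)\big)_x=2a_xw_x,\qquad 2(\mu f)_x=a_x^2+\tfrac{h^2}4w_x^2.
\]
In particular,
\begin{equation}\label{cubic}
\frac{d}{dt}\int w_x^2\,dx=2\int w_x\big(a_xw_x-(aw)_{xx}\big)\,dx
=-\int a_xw_x^2+2a_{xx}ww_x\,dx.
\end{equation}

To differentiate $K_h$, we use the identity
\[
\frac{d}{dt}\int pqr\,dx=-3\int p_xq_xr_x\,dx+\int (Lp)qr+p(Lq)r+pq(Lr)\,dx,
\]
which is the KdV resonance relation written in physical space. It holds because
\[
p_{xxx}qr+pq_{xxx}r+pqr_{xxx}-3p_xq_xr_x
\]
is the derivative of $p_{xx}qr+pq_{xx}r+pqr_{xx}-p_xq_xr-p_xqr_x-pq_xr_x$. We apply it
to the triples $(a,w,w)$ and $(a_x,W,w)$. In each of them two factors lie in every
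$H^k$ and the third lies in $X^\infty$, so there are no boundary terms. The cubic
terms that arise are exactly those of \eqref{cubic}, and so
\[
\frac{d}{dt}K_h(u)=\frac{d}{dt}\int w_x^2\,dx+\frac13(I_1+I_2+I_3+I_4),
\]
where
\begin{alignat*}{2}
I_1&=\int w^2La\,dx&&=\int -aa_xw^2+w^2\mu f\,dx,\\
I_2&=2\int Ww\,(La)_x\,dx
 &&=\int 2aa_xw^2+2aa_xWw_x+a_x^2Ww+\tfrac34h^2Www_x^2\,dx,\\
I_3&=2\int a_xw\,LW\,dx&&=\int -2aa_xw^2+2a_xw\,Af\,dx,\\
I_4&=2\int(aw+a_xW)Lw\,dx
 &&=\int -2a_x^2Ww-2aa_xWw_x+(aw+a_xW)A(v^2)\,dx.
\end{alignat*}
We have dropped the total derivatives $w^3w_x$ and $aw(aw)_x$. In $I_2$, we
integrated the first two terms of $La$ by parts, using $(Ww)_x=w^2+Ww_x$.

The two terms $aa_xWw_x$, which are the only ones that contain $w_x$ without a
factor of $h$, cancel. The remaining terms add up to $3Q_h(u)$. Integrating in time
gives \eqref{identity}.
\end{proof}

\section{Global bounds}\label{s:global}

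\begin{proposition}\label{p:global}
For $u_0\in X^\infty$, the smooth solution of \eqref{HS} is global, conserves $E_1$,
and satisfies \eqref{b:infty}, \eqref{b:one} and \eqref{b:s}.
\end{proposition}

We prove the three bounds in turn, starting from a smooth solution on any interval
$[0,T]$.

\subsection{The $L^\infty$ bound}
Differentiating \eqref{HS} gives
\begin{equation}\label{v}
v_t+uv_x+v_{xxx}=-\tfrac12v^2.
\end{equation}
Multiplying by $v$ and integrating, we see that $E_1$ is conserved. Hence
$|u(x)-u(y)|\le E_1^{1/2}$ for $|x-y|\le1$, and $U=Ju$ satisfies
$\|u-U\|_\infty\le E_1^{1/2}$. Moreover,
\[
U_t+uU_x=Jf-\phi''*v+\int\phi(x-y)\big(u(x)-u(y)\big)v(y)\,dy=O(E_1+E_1^{1/2})
\]
by the Cauchy-Schwarz inequality. Since $u$ is bounded and Lipschitz, every point
$(t,x)$ is joined to the initial line by a curve $\dot x=u(t,x)$. Integrating along
this curve proves \eqref{b:infty}.

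\subsection{The $\dot H^2$ bound and global existence}
Let $h\to0$ in \eqref{identity}. Then $a,W\to u$ and $Af,\mu f\to f$ uniformly, while
$a_x,w\to v$, $A(v^2)\to v^2$ and $\delta_hv\to0$ in $L^2\cap L^\infty$. Thus
\[
K_h(u)\to\int uv^2\,dx,\qquad Q_h(u)\to\int fv^2\,dx=\int(f^2)_x\,dx=\frac14E_1^2.
\]
By \eqref{holder} and dominated convergence, we obtain\footnote{In \cite{AA}, $E_2$ is
listed as a conserved quantity. With the one-sided choice of $\D_x^{-1}$ it has the
linear drift shown here, which does not affect the bound \eqref{b:one}.}
\[
E_2(t)=E_2(0)-\frac t4E_1^2.
\]
Consequently
\[
\|u_{xx}(t)\|_2^2\le\|u_{xx}(0)\|_2^2+\big(\|u(t)\|_\infty+\|u_0\|_\infty\big)E_1,
\]
and \eqref{b:one} follows from \eqref{b:infty}. In particular, $\|v\|_{H^1}$ stays
bounded on bounded time intervals. Repeated use of Lemma~\ref{l:smooth} therefore
extends the solution to $[0,\infty)$.

\subsection{The $\dot H^{1+s}$ bound}
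Fix $T>0$ and let $M=\|u\|_{C_TL^\infty}$. By \eqref{identity} and \eqref{holder},
for $t\le T$ and $h>0$ we have
\begin{equation}\label{modulus}
\|\delta_hv(t)\|_2^2\le\|\delta_hv_0\|_2^2+Ch^2\Lambda,\qquad
\Lambda=ME_1+TE_1^2+TME_1\|v\|_{C_TL^\infty}.
\end{equation}
Set
\[
S=\|v\|_{C_TH^s},\qquad N_0=\|v_0\|_{\dot H^s},\qquad
b=\langle T\rangle E_1\langle\|u_0\|_{X^0}+E_1\rangle.
\]
By \eqref{b:infty} and Sobolev embedding, $E_1+\Lambda\lesssim b+TbS$. We integrate
\eqref{modulus} against $h^{-1-2s}\,dh$ over $(0,1)$, and use
$\|\delta_hv\|_2^2\le4E_1$ for $h\geq1$. Since $s<1$, this gives
$S^2\lesssim N_0^2+b+TbS$, and hence
\begin{equation}\label{S}
S^2\lesssim N_0^2+\langle T\rangle^2b^2+b.
\end{equation}

The right hand side of \eqref{b:s} at time $T$ is $N_0^2+\langle T\rangle^2b^2$. So
we are done unless $b>N_0^2+\langle T\rangle^2b^2$. In that case $S^2\lesssim b$ by
\eqref{S}, and $\langle T\rangle^2b<1$, so that $TS\lesssim1$. Then no correction is
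needed: \eqref{v}, Lemma~\ref{l:transport} and \eqref{algebra} give
\[
\frac{d}{dt}[v]_0^2=-2[v,uv_x]_0-[v,v^2]_0\lesssim S[v]_0^2,
\]
and Gr\"onwall's inequality yields $\|v(T)\|_{\dot H^s}\lesssim N_0$. This proves
\eqref{b:s}, and completes the proof of Proposition~\ref{p:global}. \qed

\section{Well-posedness at low regularity}\label{s:low}

In this section we allow $s=1$. The main theorems will follow from one statement
about smooth solutions.

\begin{proposition}\label{p:cauchy}
Let $s\in(\frac12,1]$ and $T>0$. If $u_n$ are smooth solutions whose initial data
converge in $X^s$, then $u_n$ is a Cauchy sequence in $C_TX^s$.
\end{proposition}

\begin{proof}
Write $v_n=\D_xu_n$.

\emph{The case $s<1$.} The sequence $u_n$ is bounded in $C_TX^s$ by
Proposition~\ref{p:global}. By Lemma~\ref{l:lin} it is Cauchy in $C_TX^{s-1}$, and by
interpolation it is Cauchy in $C_TX^0$. Let
\[
\rho(\eta)=\sup_n\sup_{t\le T}\int_0^\eta\|\delta_hv_n(t)\|_2^2\,\frac{dh}{h^{1+2s}}.
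\]
The quantity $\Lambda$ in \eqref{modulus} is bounded uniformly in $n$, so
\[
\rho(\eta)\le\sup_n\int_0^\eta\|\delta_hv_n(0)\|_2^2\,\frac{dh}{h^{1+2s}}+C\eta^{2-2s}.
\]
This tends to zero with $\eta$, because $v_n(0)$ converges in $H^s$. Splitting the
seminorm at $h=\eta$, we have
\[
\|v_n-v_l\|_{C_T\dot H^s}^2\lesssim\rho(\eta)+\eta^{-2s}\|v_n-v_l\|_{C_TL^2}^2.
\]
It remains to let $n,l\to\infty$, and then $\eta\to0$.

\emph{The case $s=1$.} By the first case, $u_n$ is Cauchy in $C_TX^{3/4}$. Define
continuous functions on $[0,T]\times[0,1]$ by
\[
e_n(t,h)=h^{-2}\|\delta_hv_n(t)\|_2^2\quad(h>0),\qquad e_n(t,0)=\|\D_xv_n(t)\|_2^2.
\]
Each term on the right of \eqref{identity} is Cauchy in $n$, uniformly in $t$ and
$h$. For the first term this follows from $h^{-1}\|\delta_hp\|_2\le\|p_x\|_2$ and the
convergence of $v_n(0)$ in $H^1$. For the others it follows from \eqref{lip} with
exponent $\frac34$. Thus the functions $e_n$ converge uniformly, and so they are
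equicontinuous. In particular,
\[
\sigma(h):=\sup_n\sup_{t\le T}\big(e_n(t,0)-e_n(t,h)\big)\to0\qquad\text{as }h\to0.
\]
By Plancherel's theorem,
\[
e_n(t,0)-e_n(t,h)=\int\Big(\xi^2-\frac{4\sin^2(h\xi/2)}{h^2}\Big)|\hat v_n|^2\,d\xi
\geq\frac34\int_{|\xi|\geq4/h}\xi^2|\hat v_n|^2\,d\xi.
\]
Therefore
\[
\|v_n-v_l\|_{C_T\dot H^1}^2\lesssim\sigma(h)+h^{-2}\|v_n-v_l\|_{C_TL^2}^2,
\]
and we let $n,l\to\infty$, and then $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:wp} and \ref{t:bounds}]
Proposition~\ref{p:global} defines the solution map on the dense subset $X^\infty$ of
$X^s$, with values in the Banach space $C_TX^s$. By Proposition~\ref{p:cauchy}, it
sends Cauchy sequences to Cauchy sequences. It therefore extends to a continuous map
$X^s\to C_TX^s$.

Convergence in $C_TX^s$ implies uniform convergence of $uu_x$ and of
$\D_x^{-1}(u_x^2)$, so the values of the extension solve \eqref{HS}. The conservation
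of $E_1$ and the bounds of Proposition~\ref{p:global} also pass to the limit.
Uniqueness was proved in Lemma~\ref{l:lin}.
\end{proof}

\begin{remark}
For a fixed $u_0\in X^s$ with $s<1$, the same estimate improves the rate
$\langle t\rangle^4$ in \eqref{b:s} to $\langle t\rangle^{8s/3}$. Indeed,
\eqref{modulus} passes to the limit, and implies
\[
\|\delta_hv(t)\|_2^2\le\|\delta_hv_0\|_2^2+\min(Ch^2\Lambda,4E_1).
\]
Integrating in $h$, we find that $N=\|v\|_{C_T\dot H^s}$ satisfies
$N^2\lesssim N_0^2+E_1^{1-s}\Lambda^s$. By \eqref{b:infty} and the inequality
$\|v\|_\infty\lesssim\|v\|_2^{1-1/(2s)}\|v\|_{\dot H^s}^{1/(2s)}$, we have
$\Lambda\lesssim_{u_0}\langle T\rangle^2(1+N^{1/(2s)})$. Hence
$N^2\lesssim_{u_0}\langle T\rangle^{2s}(1+N^{1/2})$, which gives
$N^2\lesssim_{u_0}\langle T\rangle^{8s/3}$.
\end{remark}

\end{document}
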